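\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dlog}{\operatorname{dlog}}

\title{Theta functions on skeleta in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
I construct theta functions on maximally degenerate Calabi--Yau varieties over spherically complete fields of residue characteristic $p$. Each one is minimal, on the whole essential skeleton at once, among sections with a given leading term. It follows that they are \emph{valuatively independent}. They form a basis of the section ring in characteristic $p$, and also in mixed characteristic when the vanishing torus is prime to $p$. In all cases they span asymptotically all sections. The corresponding theorem in residue characteristic zero is due to Blum and Liu and uses the minimal model programme. The proof here uses neither minimal models nor resolution of singularities.
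\end{abstract}
\tableofcontents

\section{Introduction}

On the skeleton of a torus, the absolute value of a Laurent polynomial is the largest absolute value of its terms. This is why the tropical geometry of toric varieties can be described by a semiring of monomials.

A Calabi--Yau variety $X$ over a non-Archimedean field also has a canonical skeleton $\Sk X$ \cite{KS,MN,Tem}. Macpherson \cite{Mac} proposed to study skeleta through the semirings formed by the absolute values of analytic functions. He built such a structure, independent of any model, for the Tate curve, and suggested that a polarisation should lead from this kind of geometry to the real Monge--Amp\`ere equation. To carry out such a programme, one needs something on $X$ to take the place of the monomials.

Call a family of sections $\theta_m$ of a line bundle \emph{valuatively independent} if
\[ \Big|\sum_m a_m\theta_m\Big|_y=\max_m|a_m\theta_m|_y \]
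for all scalars $a_m$ and all $y\in\Sk X$. Blum and Liu \cite{BL} recently proved that valuatively independent bases exist over $\mathbb C(\!(t)\!)$. Their proof rests on the minimal model programme, which is not available in arbitrary dimension when the residue characteristic is positive. This paper treats that case, for every prime and in every dimension.

Let $K$ be the spherical completion of $\overline{\Q}_p$ or of $\overline{\F_p(\!(t)\!)}$, or more generally a field as in \S\ref{field}.

\begin{thrm}[\ref{main}]
Let $X$ be a smooth, projective, maximally degenerate Calabi--Yau $n$-fold over $K$, and let $L$ be an ample line bundle. There is a convex body $\Delta\subset\R^n$ of volume $(L^n)/n!$ with the following properties.
\begin{enumerate}
\item For every $k\geq1$, the interior lattice points of $k\Delta$ index a valuatively independent family in $H^0(X,L^k)$. Its span has codimension $O(k^{n-1})$.
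\item If $K$ has characteristic $p$, this family extends to a valuatively independent \emph{basis}.
\item The same is true in mixed characteristic, provided that some class in $H^n(X,\Z_p(n))$ has period prime to $p$ on the vanishing torus.
\end{enumerate}
\end{thrm}

The condition in the last part is made precise in lemma \ref{period}. The method also says something about the shape of the skeleton.

\begin{thrm}[\ref{walls}]
In the essential skeleton of a strictly semistable degeneration of Calabi--Yau $n$-folds in residue characteristic $p$, every $(n-1)$-face of an $n$-simplex lies in exactly two $n$-simplices. The corresponding stratum is a projective line.
\end{thrm}

In residue characteristic zero, this is part of the structure theory of Nicaise and Xu \cite{NX}; see also \cite{NXY}.

\subsection*{Gist}

Fix a sufficiently irrational point $\xi$ of the skeleton. Near $\xi$ there are toric co-ordinates $z$, and every section has a single leading monomial. Let $\sh S$ be the set of sections with leading term $z^m$. I look for an element $\theta_m\in\sh S$ that is smallest at every point of $\Sk X$ simultaneously. Once such elements exist, their independence is formal.

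The first step is to show that $\sh S$ admits approximate \emph{geometric means}: given $s_0,s_1\in\sh S$, there is an $s\in\sh S$ which is almost bounded by $|s_0s_1|^{1/2}$ at any prescribed finite set of divisorial points of the skeleton. This comes from a \emph{root formula} (\ref{root}), which turns a section of $L^q$, for $q$ a power of $p$, into a section of $\omega_X\otimes L$ that behaves like its $q$th root. In characteristic $p$ the formula is given by the Cartier operator. In mixed characteristic I obtain it from Artin vanishing and the Hodge--Tate map. The Calabi--Yau condition lets us regard the result as a section of $L$ again.

The second step passes from means to minima. Geometric means make the value of a certain minimisation problem a convex function of its weights. The countability of the value group makes the same function locally equal, on a dense open set, to a constant minus a single weight. These two properties together force the existence of a simultaneous minimiser.

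\subsection*{The Tate curve}

Let $X=\G_m/t^\Z$, and let $L$ be the bundle of degree $d$ whose sections are the Laurent series with $f(tz)=z^{-d}f(z)$. The classical theta functions are
\[ \theta_m=\sum_{j\in\Z}t^{mj+dj(j-1)/2}z^{m+dj}. \]
Take $\xi$ to be the point $|z|=|t|^x$ with $x$ irrational. Then $z^m$ is the leading term of $\theta_m$ exactly when $m$ is one of the $d$ integers in $\Delta=[-dx,d-dx]$. These $d$ series have no monomial in common, so they are independent on the whole circle $\Sk X$. A general Calabi--Yau variety has no uniformisation from which to write down such series. What survives is their characterisation as minimal sections.

\subsection*{Context}

Valuative independence was proved for the theta functions of log Calabi--Yau surfaces by Mandel \cite{Man}, and for those of cluster varieties by Cheung, Magee, Mandel and Muller \cite{CMMM}. Hultgren and Khalid \cite{HK} gave explicit bases for the Fermat family of cubics. Li \cite{Li} showed that the existence of independent bases implies the metric SYZ conjecture, and Blum and Liu \cite{BL} supplied the bases. Their theorem also covers log canonical pairs and non-maximal degenerations, which I do not treat.

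Several ingredients have antecedents. Minimising the norm of a section with prescribed leading term is the idea behind Witt Nystr\"om's Chebyshev transform \cite{WN}, and Okounkov bodies appear alongside independent bases in \cite{Li}. The use of the Cartier operator is that of Frobenius splitting theory \cite{MR}. The principle that Artin vanishing and $p$-adic Hodge theory can stand in for Frobenius is familiar from Bhatt's work \cite{Bh}. The root formula plays the part that Ohsawa--Takegoshi extension plays in complex geometry.

The results fall short of a complete analogue of \cite{BL} for maximal degenerations in two respects. In mixed characteristic, when all periods on the vanishing torus are divisible by $p$, I do not know whether the family extends to a basis. Also, I descend the basis from $K$ to a discretely valued field only in the presence of a semistable model (\ref{descent}).

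\subsection{How to read this paper}

Section \ref{PRE} fixes conventions on valuations and Okounkov bodies. Section \ref{ROOT} proves the root formula, which holds on any smooth projective variety. Apart from lemma \ref{period}, it is the only place where the two characteristics are treated separately. Section \ref{THETA} proves the main theorem. Section \ref{APP} contains the applications to tropical theta functions and to semistable models.

\section{Preliminaries and conventions}\label{PRE}

\subsection{The ground field}\label{field}

Throughout, $K$ is an algebraically closed, spherically complete field with a non-trivial non-Archimedean absolute value. Its residue characteristic is $p>0$, and its value group $\Lambda:=\log|K^\times|$ is \emph{countable}. In characteristic $p$, we have $|p|=0$.

Spherical completeness is used through two standard facts about a finite-dimensional $K$-vector space $E$. First, every norm on $E$ has an orthogonal basis \cite[2.4.4/2]{BGR}. Second, $E$ is \emph{linearly compact}: a family of cosets of $\sh O_K$-submodules has a common point as soon as every finite subfamily does. For $E=K$ this is the definition, and the general case follows by projection and induction on the dimension.

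We fix a smooth, connected, projective $K$-variety $X$ of dimension $n\geq1$ and an ample line bundle $L$. Using a non-zero rational section of $L$, we regard sections of $L^k$ as rational functions. An inequality between absolute values of sections of the same bundle does not depend on this choice. It defines a closed condition on the Berkovich space $X^\an$.

\subsection{Points and norms}

A point $y$ of a smooth analytic $n$-fold is \emph{divisorial} if the residue field of $\sh H(y)$ has transcendence degree $n$ over that of $K$. Its value group is $\Lambda$. Such a point is the unique Shilov point of an affinoid domain $W=\sh M(A)$ with $A^\circ$ formally smooth over $\sh O_K$. Indeed, since $K$ is algebraically closed, the canonical model of a reduced affinoid has reduced, hence generically smooth, special fibre \cite[\S6.4.3]{BGR}.

By shrinking the special fibre, we may arrange that $W$ avoids a given hypersurface and that $A^\circ$ has invertible \'etale co-ordinates $t_1,\ldots,t_n$. Write $\dlog t:=\dlog t_1\wedge\cdots\wedge\dlog t_n$. The \emph{K\"ahler norm} \cite{Tem} of an $n$-form at $y$ is
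\[ \|f\dlog t\|_y:=|f|_y. \]
It does not depend on the choices.

A point $\xi\in X^\an$ has \emph{full rank} if it is a valuation on $K(X)$ and the group $|K(X)^\times|_\xi/|K^\times|$ has rank $n$. By Abhyankar's theorem this group is then free, and the residue field of $\xi$ is that of $K$. A \emph{chart} at $\xi$ is a tuple $z=(z_1,\ldots,z_n)$ of rational functions whose absolute values give a basis of the group.

Write $f\sim g$ if $|f-g|_\xi<|g|_\xi$. Every $f\in K(X)^\times$ satisfies $f\sim cz^m$ for some $c\in K^\times$ and a unique $m\in\Z^n$, the \emph{exponent} of $f$.

\begin{lemma}\label{chart}
A chart $z$ identifies an open neighbourhood of $\xi$ with the set $\{\log|z|\in\tau\}\subset\G_m^{n,\an}$, for some open $\tau\subset\R^n$.
\end{lemma}
\begin{proof}
The point $z(\xi)$ is a monomial valuation on $K(z)$, which is defectless by the generalised stability theorem \cite{Kuh}. The extension $K(X)/K(z)$ is immediate at $\xi$. It therefore lies in the henselisation, so it is separable and $\sh H(\xi)=\sh H(z(\xi))$. By \cite[thm.\ 3.4.1]{Ber}, $z$ is a local isomorphism at $\xi$. Finally, $z(\xi)$ is the only point in its fibre of the proper map $\log|z|$, so sets of the stated form are a basis of its neighbourhoods.
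\end{proof}

I call the set of monomial points over $\tau$ a \emph{chamber}. It is homeomorphic to $\tau$. Its divisorial points are dense in it and satisfy $\|\dlog z\|=1$. We therefore put $\|f\dlog z\|_\xi:=|f|_\xi$, so that the norm of a form is continuous along the chamber. The notation $\sim$ extends to forms.

\begin{defns}
We say that $X$ is \emph{Calabi--Yau} if it has a nowhere-vanishing $n$-form $\Omega$. Its \emph{essential skeleton} $\Sk X$ is the closure of the set of divisorial points at which $\|\Omega\|$ is greatest.

The \emph{slope} of $\Omega$ at a full-rank point, in a chart $z$, is the exponent of $\Omega/\dlog z$. We say that $X$ is \emph{maximally degenerate} if some slope is zero, that is, if $\|\Omega\|$ is constant on some chamber.
\end{defns}

We will see in corollary \ref{max} that such a chamber lies in $\Sk X$. For a semistable degeneration, the condition is thus the usual one that $\dim\Sk X=n$; see \S\ref{semistable}.

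\subsection{Okounkov bodies}\label{okounkov}

Fix a full-rank point $\xi$ and a chart $z$. For $k\geq1$ and $m\in\Z^n$, put
\[ \sh S(k,m):=\{s\in H^0(X,L^k)\mid s\sim z^m\},\qquad \Gamma_k:=\{m\mid\sh S(k,m)\neq\emptyset\}. \]
When it is not empty, $\sh S(k,m)$ is a coset of an $\sh O_K$-submodule, and it does not contain zero. Non-zero sections are orthogonal at $\xi$ if and only if their exponents are distinct. Hence $\#\Gamma_k=h^0(L^k)$.

The pairs $(k,m)$ with $m\in\Gamma_k$ form a semigroup. It generates $\Z^{n+1}$, because $L$ is ample. Let $\Delta$ be the closure of $\bigcup_k\Gamma_k/k$, a convex set, and $\Delta^\circ$ its interior. By \cite[thm.\ 1.6]{KK},
\begin{equation}\label{fill}
Q\subset\Delta^\circ\text{ compact}\quad\Longrightarrow\quad kQ\cap\Z^n\subseteq\Gamma_k\ \text{ for }k\gg0.
\end{equation}
Comparison with the growth of $h^0(L^k)$ shows that $\Delta$ has volume $(L^n)/n!$. In particular, it is bounded.

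\section{Roots of sections}\label{ROOT}

In this section, $X$ need not be Calabi--Yau.

\subsection{Logarithmic forms}

Let $U$ be a smooth $K$-variety of dimension $n$. In characteristic $p$, its $n$-forms carry the Cartier operator $C$. In characteristic zero, there is a \emph{Hodge--Tate map}
\[ \HT:H^n(U,\Z_p(n))\longrightarrow H^0(U^\an,\omega_U). \]
It is induced by $\Z_p\rightarrow\widehat{\sh O}$ and the isomorphism $R^n\nu_*\widehat{\sh O}(n)\cong\omega_U$, where $\nu$ is the projection from the pro-\'etale to the \'etale site of $U^\an$ \cite[prop.\ 3.23, lemma 3.24]{Sch2}. It commutes with pullback. If $f_1,\ldots,f_n$ are units, it sends the cup product $\{f_1,\ldots,f_n\}$ of their Kummer classes to $\dlog f$.

\begin{defn}
In characteristic $p$, a \emph{logarithmic form} on $U$ is a regular $n$-form fixed by $C$. In characteristic zero, it is an element of the image of $\HT$.
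\end{defn}

In either case, logarithmic forms are stable under restriction, and $\dlog f$ is logarithmic when the $f_i$ are units.

\begin{lemma}\label{bounded}
A logarithmic form has norm at most $1$ at every divisorial point $y$.
\end{lemma}
\begin{proof}
Choose $W=\sh M(A)$ and co-ordinates $t$ as in the definition of the norm.

In characteristic $p$, a function has an expansion $f=\sum_If_I^pt^I$, with $I\in\{0,\ldots,p-1\}^n$, whose terms are orthogonal at $y$. Since $C(f\dlog t)=f_0\dlog t$, every form satisfies
\begin{equation}\label{cartier}
\|C\omega\|_y\leq\|\omega\|_y^{1/p}.
\end{equation}
If $C\omega=\omega$, this gives $\|\omega\|_y\leq1$.

In characteristic zero, the restriction to $W$ of an integral \'etale class gives a class in $H^n(W_{\text{pro\'et}},\widehat{\sh O}^+)(n)$. Up to almost isomorphism, this group is computed by the continuous cohomology of the tower $t^{1/p^\infty}$. That cohomology is the direct sum of $A^\circ\cdot\{t_1,\ldots,t_n\}$ and a module killed by $\zeta_p-1$ \cite[lemmas 4.5, 5.5]{Sch1}. The form is therefore $f\dlog t$, where $cf\in A^\circ$ for every $c\in K$ with $|c|<1$. Hence $|f|_y\leq1$.
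\end{proof}

\subsection{Root formula}

\begin{prop}[Root formula]\label{root}
Let $q=p^e$, let $S\in H^0(X,L^q)$ be non-zero, and let $\omega$ be a logarithmic form on $U:=\{S\neq0\}$. There is a section $\eta\in H^0(X,\omega_X\otimes L)$ such that
\begin{equation}\label{estimate}
\|\eta-a\omega\|_y^q\leq\max\big(|S-a^q|_y,\ |p|\,|a|_y^q\big)
\end{equation}
for every rational section $a$ of $L$ and every divisorial point $y$. In particular, $\|\eta\|_y\leq|S|_y^{1/q}$.
\end{prop}

\begin{proof}[Proof in characteristic $p$]
Along a prime divisor, $C$ takes a pole of order $d\geq1$ to one of order at most $1+(d-1)/p$. The form $\omega$ therefore has at worst simple poles on $X$, and $S\omega$ is a regular section of $\omega_X\otimes L^q$. Put $\eta:=C^e(S\omega)$. Then
\[ \eta-a\omega=C^e\big((S-a^q)\omega\big), \]
and the estimate follows from \eqref{cartier} and lemma \ref{bounded}.
\end{proof}

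\begin{proof}[Proof in characteristic zero]
\emph{Construction.} Let $\pi:Y\rightarrow U$ be the $\mu_q$-torsor of $q$th roots of $S$. It carries a section $\rho$ of $\pi^*L$ with $\rho^q=S$.

The trace $\pi_*\Z/p^r\rightarrow\Z/p^r$ is surjective with constructible kernel. Since $L$ is ample, $U$ is affine, so this kernel has no cohomology in degree $n+1$ by Artin vanishing \cite[XIV, cor.\ 3.2]{SGA4}. The trace is therefore surjective on $H^n$. All the groups concerned are finite, so we may pass to the limit: the map
\[ \pi_*:H^n(Y,\Z_p(n))\longrightarrow H^n(U,\Z_p(n)) \]
is surjective.

Write $\omega=\HT(\pi_*\sigma)$, and put $\omega':=\HT(\sigma)$. The composite of trace and pullback is the sum over $\mu_q$, both on cohomology and on forms. Since $\pi^*$ is injective on forms, it follows that $\Tr\omega'=\omega$. Define
\[ \eta:=\Tr(\rho\,\omega')\in H^0(U^\an,\omega_X\otimes L). \]

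\emph{Estimate.} Let $y$ be divisorial. Choose an affinoid $W\subset U^\an$ with Shilov boundary $\{y\}$ such that both $W$ and $\pi^{-1}W$ have smooth canonical models. The induced map of models is finite and flat. By duality for such maps, the trace takes integral $n$-forms to integral $n$-forms. Thus the norm of a trace at $y$ is at most the greatest norm at the points $y'$ over $y$. Applying this to $\eta-a\omega=\Tr((\rho-a)\omega')$ and using lemma \ref{bounded}, we find
\[ \|\eta-a\omega\|_y\leq\max_{y'}|\rho-a|_{y'}. \]
Now $(\rho-a)^q-(\rho^q-a^q)$ is $p$ times a homogeneous integer polynomial of degree $q$ in $\rho$ and $a$. Moreover, $|\rho|^q=|S|\leq\max(|S-a^q|,|a|^q)$. This proves \eqref{estimate}.

\emph{Regularity.} It remains to extend $\eta$ over the reduced divisor $D:=X\setminus U$. By Kiehl's tubular neighbourhood theorem \cite[thm.\ 1.18]{Kie}, the smooth locus of $D$ is admissibly covered by affinoids $Z$ with neighbourhoods $Z\times\{|u|\leq r_0\}$ in $X^\an$, in which $D=\{u=0\}$. We may assume that $L$ is trivial there and that $Z$ has a volume form $\alpha$. Expand
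\[ \eta=\sum_{j\in\Z}h_ju^j\ \alpha\wedge\dlog u,\qquad h_j\in\sh O(Z). \]
Let $y_0$ be a Shilov point of $Z$. For $r\in|K^\times|$ with $r\leq r_0$, the Gauss point of radius $r$ over $y_0$ is divisorial. Since $u$ divides $S$, the estimate with $a=0$ gives
\[ |h_j|_{y_0}\,r^j\leq c\,r^{1/q} \]
with $c$ independent of $r$. Letting $r\rightarrow0$, we see that $h_j=0$ for $j\leq0$.

So $\eta$ extends over the smooth locus of $D$. It extends over the remaining set of codimension at least two by the Riemann extension theorem \cite[thm.\ 1.6]{Lut}, and it is algebraic by GAGA.
\end{proof}

\subsection{Leading terms}

Fix a full-rank point $\xi$ and a chart $z$. The root formula may be applied to any power $L^k$ in place of $L$.

\begin{cor}\label{leading}
If $S\in\sh S(qk,qm)$, then the section $\eta\in H^0(X,\omega_X\otimes L^k)$ given by the root formula satisfies $\|\eta-z^m\omega\|_\xi<|z^m|_\xi$.
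\end{cor}
\begin{proof}
Take $a=z^m$. Both sides of \eqref{estimate} are continuous along a chamber containing $\xi$, so the inequality holds at $\xi$. Its right-hand side is less than $|z^{qm}|_\xi$ there.
\end{proof}

\begin{lemma}\label{interior}
Let $m\in k\Delta^\circ\cap\Z^n$.
\begin{enumerate}
\item For some power $d$ of $p$, there is an $S_0\in\sh S(dk,dm)$ such that the $z_i$ are units on $\{S_0\neq0\}$.
\item There is an $\eta\in H^0(X,\omega_X\otimes L^k)$ with $\eta\sim z^m\dlog z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a non-zero section $b$ of some $L^l$ that vanishes on the zeros and poles of all the $z_i$. Scale it so that $b\sim z^{m_0}$. As $d\rightarrow\infty$, the point $(dm-m_0)/(dk-l)$ tends to $m/k\in\Delta^\circ$. By \eqref{fill}, the set $\sh S(dk-l,dm-m_0)$ is non-empty for large $d$. Multiply one of its elements by $b$ to obtain $S_0$. For the second part, apply corollary \ref{leading} with $S=S_0$ and $\omega=\dlog z$.
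\end{proof}

\section{Theta functions}\label{THETA}

In this section, $X$ is a maximally degenerate Calabi--Yau variety. We fix $\xi$ and $z$ at which $\Omega$ has slope zero, and scale $\Omega$ so that
\[ \Omega\sim\dlog z. \]

\subsection{The vanishing torus}

\begin{defn}
We say that $X$ is \emph{primitive} if there is a logarithmic form $\omega$ on all of $X$ with $\|\omega\|_\xi=1$. Such a form is necessarily $c\Omega$ with $|c|=1$.
\end{defn}

In characteristic zero, this is a condition on \'etale cohomology. By the norm residue theorem \cite{Voe}, $H^n(K(X),\mu_p^{\otimes n})$ is the Milnor $K$-group $K_n^M(K(X))/p$. Sending a symbol $\{f_1,\ldots,f_n\}$ to the determinant of the exponents of the $f_i$ therefore defines a map
\[ T:H^n(X,\Z_p(n))\longrightarrow\F_p. \]
It is the \'etale counterpart of integration over a real torus $|z_i|=r_i$, and I call it the \emph{period on the vanishing torus}, modulo $p$.

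\begin{lemma}\label{period}
In characteristic $p$, $X$ is always primitive. In characteristic zero, it is primitive if and only if $T\neq0$.
\end{lemma}
\begin{proof}
In characteristic $p$, we have $C\Omega=\lambda\Omega$ for some $\lambda\in K$. By \eqref{cartier} and continuity, $C\Omega\sim C(\dlog z)=\dlog z$, so $|\lambda|=1$. If $c^{p-1}=\lambda^p$, then $|c|=1$ and $C(c\Omega)=c\Omega$.

In characteristic zero, let $\sigma\in H^n(X,\Z_p(n))$. On a small enough Zariski-open set, $\sigma$ is a sum of symbols plus $p\sigma'$ for some integral class $\sigma'$. By lemma \ref{bounded}, $\|\HT(p\sigma')\|_\xi\leq|p|<1$. The derivations $z_i\partial_{z_i}$ do not increase the norm of a Laurent series, so if $f_i\sim c_iz^{m_i}$ then
\[ \|\dlog f-\det(m_1,\ldots,m_n)\dlog z\|_\xi<1. \]
The reduction of $\HT(\sigma)/\dlog z$ at $\xi$ is therefore $T(\sigma)$.
\end{proof}

The theta functions of degree $k$ will be indexed by
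\[ I_k:=\begin{cases}\Gamma_k&\text{if $X$ is primitive,}\\ k\Delta^\circ\cap\Z^n&\text{otherwise.}\end{cases} \]
Dividing the form in lemma \ref{interior} by $\Omega$ shows that $k\Delta^\circ\cap\Z^n\subseteq\Gamma_k$. So in both cases, $I_k$ contains the interior lattice points of $k\Delta$, and $\sh S(k,m)\neq\emptyset$ for $m\in I_k$.

\subsection{Geometric means}

\begin{prop}\label{means}
Let $m\in I_k$, $l\geq1$ and $s\in\sh S(lk,lm)$. For any finite set $V$ of divisorial points and any $\epsilon>0$, there is a $\theta\in\sh S(k,m)$ such that
\[ \log|\theta|_y+\log\|\Omega\|_y\leq\tfrac1l\log|s|_y+\epsilon\qquad\text{for all }y\in V. \]
\end{prop}
\begin{proof}
If $X$ is primitive, let $\omega=c\Omega$ be logarithmic with $|c|=1$, and put $S_0=1$ and $d=0$. Otherwise, let $\omega=\dlog z$ and $c=1$, and take $S_0$ and $d$ from lemma \ref{interior}. In both cases, $\omega$ is logarithmic on $\{S_0\neq0\}$ and $\omega\sim c\Omega$.

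Fix $s'\in\sh S(k,m)$. For a large power $q$ of $p$, write $q=d+r+lj$ with $0\leq r<l$, and put
\[ S:=S_0\,(s')^r\,s^j\in\sh S(qk,qm). \]
Let $\eta$ be given by the root formula for $S$ and $\omega$. Since $\Omega$ vanishes nowhere, $\theta:=\eta/c\Omega$ is a regular section of $L^k$. It lies in $\sh S(k,m)$ by corollary \ref{leading}, and
\[ |\theta|_y\|\Omega\|_y=\|\eta\|_y\leq|S|_y^{1/q}. \]
As $q\rightarrow\infty$, the right-hand side tends to $|s|_y^{1/l}$.
\end{proof}

\begin{cor}\label{max}
We have $\|\Omega\|_y\leq1$ at every divisorial point. Thus $\Sk X$ is the closure of the set $\Sigma$ of divisorial points with $\|\Omega\|_y=1$, and it contains a chamber around $\xi$.
\end{cor}
\begin{proof}
Take $k$ so large that $I_k$ contains an element $m$. By linear compactness, some $s\in\sh S(k,m)$ has least absolute value at $y$. The proposition with $l=1$ then gives $\log\|\Omega\|_y\leq\epsilon$ for every $\epsilon>0$. On the other hand, $\|\Omega\|=1$ on a chamber around $\xi$.
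\end{proof}

\subsection{From means to minima}

\begin{lemma}\label{convex}
Let $V$ be a non-empty finite set and $F:\R^V\rightarrow\R$ a convex function. Suppose that for each $h\in\R^V$ there is a $y\in V$ with $F(h)+h_y\in\Lambda$. Then there are constants $c_y\in\R\sqcup\{-\infty\}$ such that
\[ F(h)=\max_{y\in V}\,(c_y-h_y)\qquad\text{for all }h. \]
\end{lemma}
\begin{proof}
The closed sets $Z_{\lambda,y}:=\{h\mid F(h)=\lambda-h_y\}$, for $\lambda\in\Lambda$ and $y\in V$, form a countable cover of $\R^V$. By Baire's theorem, the union of their interiors is dense. If $Z_{\lambda,y}$ has an interior point, then convexity gives $F(h)\geq\lambda-h_y$ for all $h$. Let $c_y$ be the supremum of these $\lambda$. Then $F(h)\geq\max_y(c_y-h_y)$, with equality on a dense set. Both sides are continuous, so they are equal.
\end{proof}

\begin{prop}\label{minimal}
For each $m\in I_k$ there is a $\theta_m\in\sh S(k,m)$ such that
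\[ |\theta_m|_y\leq|s|_y\qquad\text{for all }s\in\sh S(k,m)\text{ and }y\in\Sk X. \]
\end{prop}
\begin{proof}
Write $\sh S=\sh S(k,m)$. For a non-empty finite set $V\subset\Sigma$ and $h\in\R^V$, put
\[ F(h):=\min_{s\in\sh S}\ \max_{y\in V}\ \big(\log|s|_y-h_y\big). \]
The minimum exists by linear compactness, because the non-empty sublevel sets in $\sh S$ are nested cosets of $\sh O_K$-submodules. It is finite, because $0\notin\sh S$. In particular, the numbers $\mu_y:=\min_{s\in\sh S}\log|s|_y$ are defined.

Since the minimum is attained and divisorial points have value group $\Lambda$, we have $F(h)+h_y\in\Lambda$ for some $y$.

Next, let $s_0$ and $s_1$ attain the minima for $h$ and $h'$. Proposition \ref{means}, applied with $l=2$ and $s=s_0s_1$, gives
\[ F\Big(\frac{h+h'}2\Big)\leq\frac{F(h)+F(h')}2+\epsilon \]
for every $\epsilon>0$. As $F$ is Lipschitz, it is convex. By lemma \ref{convex}, $F(h)=\max_y(c_y-h_y)$.

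Fix $y\in V$. If $h_y=0$ and the other co-ordinates of $h$ are large enough, then $F(h)=\mu_y$. Hence $c_y\leq\mu_y$. Taking $h=(\mu_y)_{y\in V}$, we conclude that $F(h)\leq0$. In other words, a single $s\in\sh S$ satisfies $\log|s|_y\leq\mu_y$ for every $y\in V$.

The cosets $\{s\in\sh S\mid\log|s|_y\leq\mu_y\}$, for $y\in\Sigma$, thus have the finite intersection property. By linear compactness they have a common element $\theta_m$. The required inequality holds on $\Sigma$, and so on its closure.
\end{proof}

\begin{thm}\label{main}
For every $k\geq1$, the sections $\theta_m\in H^0(X,L^k)$, $m\in I_k$, are valuatively independent on $\Sk X$. Their span has codimension $O(k^{n-1})$. If $X$ is primitive, and in particular if $K$ has characteristic $p$, they form a basis.
\end{thm}
\begin{proof}
Let $s=\sum_{m\in J}a_m\theta_m$ with all $a_m\neq0$, and let $y\in\Sk X$. We show by induction on $\#J$ that $|s|_y\geq|a_m\theta_m|_y$ for every $m\in J$. The reverse bound on $|s|_y$ is the ultrametric inequality.

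The terms of $s$ have distinct exponents, and therefore distinct absolute values at $\xi$. Let $m_0$ index the largest. Then $s/a_{m_0}\in\sh S(k,m_0)$, so proposition \ref{minimal} gives
\[ |a_{m_0}\theta_{m_0}|_y\leq|s|_y. \]
It follows that $|s-a_{m_0}\theta_{m_0}|_y\leq|s|_y$, and the inductive hypothesis bounds the remaining terms.

The $\theta_m$ are linearly independent, since their exponents are distinct. Both $\#(k\Delta^\circ\cap\Z^n)$ and $h^0(L^k)$ are equal to $(L^n)k^n/n!+O(k^{n-1})$. In the primitive case, $\#I_k=\#\Gamma_k=h^0(L^k)$.
\end{proof}

\section{Applications}\label{APP}

\subsection{Tropical theta functions}

Keep the notation of \S\ref{THETA}, and write $\theta_{k,m}$ to indicate the degree. The sections themselves involve choices, but their absolute values on $\Sk X$ do not. These fit together into a single function on $\Sigma\times\Delta^\circ$, the counterpart in residue characteristic $p$ of the cost function of \cite{Li}.

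\begin{prop}
For each $y\in\Sigma$ there is a unique convex function $c(y,-):\Delta^\circ\rightarrow\R$ such that
\[ \log|\theta_{k,m}|_y=k\,c(y,m/k)\qquad\text{for all }k\geq1,\ m\in k\Delta^\circ\cap\Z^n. \]
\end{prop}
\begin{proof}
Minimality gives $|\theta_{k+k',m+m'}|_y\leq|\theta_{k,m}|_y|\theta_{k',m'}|_y$. In particular, $|\theta_{lk,lm}|_y\leq|\theta_{k,m}|_y^l$. The opposite inequality follows from proposition \ref{means} with $s=\theta_{lk,lm}$. The formula therefore defines a function on the rational points of $\Delta^\circ$, and this function is convex with respect to rational weights. Such a function is locally Lipschitz, and so has a unique convex extension.
\end{proof}

\begin{prop}
Any valuatively independent basis of $H^0(X,L^k)$ contains, after scaling, sections with the same absolute values on $\Sk X$ as the $\theta_m$. In the primitive case, the functions $|\theta_m|$ are therefore independent of $\xi$ and $z$, up to order and constant factors.
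\end{prop}
\begin{proof}
The basis is orthogonal at $\xi\in\Sk X$. After scaling, it consists of one element $\theta'_m\in\sh S(k,m)$ for each $m\in\Gamma_k$. Comparing leading terms at $\xi$, we see that the coefficient of $\theta'_m$ in $\theta_m$ has absolute value $1$. Independence gives $|\theta_m|\geq|\theta'_m|$ on $\Sk X$, and minimality gives equality.
\end{proof}

In the language of \cite{Mac}, the finitely generated $\sh O_K$-submodules of the spaces $H^0(X,L^k)$ form a graded semiring, and taking absolute values maps it to a semiring of functions on $\Sk X$. For primitive $X$, theorem \ref{main} says that the image of a submodule depends only on the smallest \emph{monomial} submodule containing it, where the monomials are the $\theta_m$. The image is thus a semiring of tropical polynomials in a canonical set of generators, obtained without any choice of model.

\subsection{Slopes}

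The next statement holds for any Calabi--Yau variety over $K$, maximally degenerate or not.

\begin{prop}\label{slope}
The slope of $\Omega$ at any full-rank point is either zero or an indivisible vector of $\Z^n$.
\end{prop}
\begin{proof}
Let $w$ be the slope and $\Delta$ the Okounkov body at the point in question. Suppose that $w=du$, with $d\geq2$ and $0\neq u\in\Z^n$. Choose $k$ so that $k\Delta^\circ$ contains a lattice point $m$.

If $\eta$ is as in lemma \ref{interior}, then $\eta/\Omega$ is a section of $L^k$ with exponent $m-w$. So $m-w\in k\Delta$, and by convexity
\[ m-u=\big(1-\tfrac1d\big)m+\tfrac1d(m-w)\in k\Delta^\circ. \]
Repeating the argument gives $m-ju\in k\Delta^\circ$ for all $j\geq0$. This contradicts the boundedness of $\Delta$.
\end{proof}

\subsection{Semistable degenerations}\label{semistable}

Let $K_0$ be a complete, discretely valued field with uniformiser $\varpi$ and algebraically closed residue field of characteristic $p$. Let $K$ be the spherical completion of $\overline K_0$. Suppose that the Calabi--Yau variety $X$, with $L$ and $\Omega$, is defined over $K_0$ and has a strictly semistable projective model $\sh X$ with special fibre $\sum_iE_i$.

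As a section of the logarithmic relative canonical bundle, $\Omega$ has divisor $\sum_ia_iE_i$. We scale $\Omega$ so that $\min_ia_i=0$. Then $\Sk X$ is the subcomplex of the dual intersection complex spanned by the vertices with $a_i=0$; see \cite{MN} and \cite[\S8]{Tem}.

At a zero-dimensional stratum, with local equation $x_0\cdots x_n=\varpi$, we have
\begin{equation}\label{local}
\Omega=(\text{unit})\cdot x_0^{a_0}\cdots x_n^{a_n}\,\dlog x_1\wedge\cdots\wedge\dlog x_n.
\end{equation}
The interior of the corresponding simplex is a chamber, with chart $(x_1,\ldots,x_n)$. In particular, $X$ is maximally degenerate when $\dim\Sk X=n$.

\begin{thm}\label{walls}
Let $Z$ be the one-dimensional stratum corresponding to an $(n-1)$-simplex of $\Sk X$. Either $Z\cong\mathbb P^1$ and the simplex lies in exactly two $n$-simplices of $\Sk X$, or $Z$ has genus one and it lies in none.
\end{thm}
\begin{proof}
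The residue of $\Omega$ along the smooth curve $Z$ is a non-zero rational $1$-form. It has order $a_j-1$ at each point where $Z$ meets a further component $E_j$, and it has no other zeros or poles.

At such a point, number the co-ordinates so that $E_j=\{x_n=0\}$. By \eqref{local}, the slope of $\Omega$ on the corresponding chamber is $(0,\ldots,0,a_j)$. Proposition \ref{slope} gives $a_j\in\{0,1\}$. The residue therefore has no zeros, and it has one simple pole for each $n$-simplex of $\Sk X$ containing the given face. The number of these is $2-2g(Z)$.
\end{proof}

\begin{prop}\label{descent}
If $X$ is moreover maximally degenerate and primitive, then each $H^0(X,L^k)$ has a valuatively independent basis defined over a finite extension of $K_0$.
\end{prop}
\begin{proof}
Measure sections using an extension of $L$ to $\sh X$. For every non-zero section $s$, the function $\log|s|$ is then convex and rationally piecewise affine on each simplex. Subdivide $\Sk X$ into simplices on which all the $\log|\theta_m|$ are affine, with a finite set $V$ of rational vertices.

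After a finite extension $K_1/K_0$, the points of $V$ correspond to reduced components of a model, and the numbers $|\theta_m|_y$, for $y\in V$, lie in $|K_1^\times|$. The lattices
\[ M_m:=\{s\mid|s|_y\leq|\theta_m|_y\text{ for all }y\in V\} \]
are then obtained by base change from $\sh O_{K_1}$. By multilinearity of the determinant, there are $K_1$-rational sections $\theta'_m\in M_m$ whose matrix $P$ in the basis $(\theta_m)$ has $|\det P|\geq1$.

By convexity, $|\theta'_m|\leq|\theta_m|$ on all of $\Sk X$. At any $y\in\Sk X$, Hadamard's inequality gives
\[ 1\leq|\det P|\leq\prod_m\frac{|\theta'_m|_y}{|\theta_m|_y}\leq1. \]
Equality in Hadamard's inequality means that the $\theta'_m$ are orthogonal at $y$.
\end{proof}

\end{document}
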